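\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\Nak}{\mathsf{N}}
\newcommand{\ts}{\theta_{\mathrm{s}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\title[Representation type of cyclotomic quiver Hecke algebras]
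{Representation type of cyclotomic quiver \\ Hecke algebras of finite and affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of the cyclotomic quiver Hecke algebra $R^\La(\beta)$ for every dominant integral weight $\La$, in every characteristic, and in every finite or affine type other than $A^{(1)}_\ell$, where it is already known. In type $A^{(2)}_{2\ell}$ this extends the theorem of Ariki and Park from $\La_0$ to arbitrary level, where tame algebras do occur. The main tool is a presentation of certain idempotent subalgebras of $R^\La(\beta)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bR$ be an algebraically closed field. Erdmann and Nakano \cite{EN02} showed that the representation type of a block of the Hecke algebra of the symmetric group depends only on the weight of the block and on the quantum characteristic. By \cite{BK09, R08}, these blocks are the cyclotomic quiver Hecke algebras $R^{\La_0}(\beta)$ of type $A^{(1)}_\ell$. The algebras $R^\La(\beta)$ of Khovanov--Lauda \cite{KL09, KL11} and Rouquier \cite{R08} exist for any symmetrizable Cartan matrix and any dominant integral weight $\La$, and they categorify the weight spaces of the highest weight module $V(\La)$ \cite{KK12}. One may therefore ask for their representation type in Lie theoretic terms.

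The first answer outside type $A^{(1)}_\ell$ is due to Ariki and Park \cite{AP14}. In type $A^{(2)}_{2\ell}$, they proved that $R^{\La_0}(k\delta)$ is simple for $k=0$, of finite type for $k=1$ and wild for $k\ge2$, and that this decides all $R^{\La_0}(\beta)$. They later treated $\La_0$ in types $D^{(2)}_{\ell+1}$ and $C^{(1)}_\ell$ \cite{AP16a, AP16b}. Arbitrary $\La$ has been considered in two series: $A^{(1)}_\ell$ in \cite{AIP15, Ar17} and by Ariki, Song and Wang \cite{ASW23}, and $C^{(1)}_\ell$ in \cite{CH24} and by Ariki, Hudak, Song and Wang \cite{AHSW26}. To our knowledge, there is no classification for arbitrary $\La$ in any twisted type, nor in the untwisted types $B^{(1)}_\ell$ $(\ell\ge3)$, $D^{(1)}_\ell$, $E^{(1)}_\ell$, $F^{(1)}_4$ and $G^{(1)}_2$.

Our aim is to settle all the remaining finite and affine types by one argument. The representation type is constant on Weyl group orbits, so we may suppose that $\La-\beta$ is dominant. The algebra depends only on $\beta$, its support $J$, and the restriction of $\La$ to $J$. We write $\sigma$ for the sum of the simple roots of $J$, and $\theta$, $\ts$, $\delta$ for its highest root, highest short root and null root. A \emph{slope} is a path in the Dynkin diagram whose nodes are numbered $1,\dots,r$ along the path so that $d_1\ge\dots\ge d_r$, where $d_i=(\al_i|\al_i)/2$. Otherwise nodes are numbered as in Section \ref{Cartan}. Tame means tame of infinite type.

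\begin{THEOREM}[Theorem \ref{main}]\label{A}
Suppose that the Cartan matrix is of finite or affine type other than $A^{(1)}_\ell$. Let $\La-\beta\ne\La$ be a dominant weight of $V(\La)$, and restrict all weights to $J=\supp\beta$. Up to diagram automorphisms, $R^\La(\beta)$ has finite representation type exactly in the following cases.
\begin{itemize}
\item[(F1)] $J$ is a slope, $\beta=\sigma$ and $\La=m\La_1$.
\item[(F2)] $J$ is a slope with $r\ge2$ and $d_1=d_{r-1}$, $\beta=\sigma$ and $\La=\La_1+\La_r$.
\item[(F3)] $J$ is connected of finite type and $\La=\beta=\ts$.
\item[(F4)] $J$ is $D^{(1)}_\ell$, $E^{(1)}_\ell$ or twisted affine, $\La$ has level one and $\beta=\delta$.
\end{itemize}
It is tame exactly in the following cases.
\begin{itemize}
\item[(T1)] $J$ is a slope with $r\ge2$, $\beta=\sigma$, $\La=m\La_1+\La_r$ and $md_1>d_{r-1}$.
\item[(T2)] $J$ is a slope, $\beta=\sigma$, and either $r=2$, $d_1>d_2$, $\La=\La_1+2\La_2$, or $r\ge3$, $d_{r-1}=2d_r$, $\La=\La_1+\La_2$.
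\item[(T3)] $J=B_n$ $(n\ge2)$ and $\La=\beta=\theta$.
\item[(T4)] $J=B^{(1)}_\ell$ $(\ell\ge2)$, $\La$ has level one and $\beta=\delta$.
\item[(T5)] $J=D^{(2)}_{\ell+1}$ or $D^{(3)}_4$, and either $\La$ has level one and $\beta=2\delta$, or $\La$ has level two and $\beta=\delta$.
\item[(T6)] $J=A^{(2)}_{2\ell}$ $(\ell\ge2)$, $\La=\La_{\ell-1}$ and $\beta=\sigma+\al_{\ell-1}$.
\item[(T7)] $J$ is of twisted type $X^{(p)}$, $\ch\bR\ne p$, $\beta=\delta$, and $\La=m\La_a$ has level at least two, where $\al_a$ has coefficient one in $\delta$.
\item[(T8)] $\La=\beta$, and either $\ch\bR\ne3$ and $(J,\La)=(A_2,3\La_1)$, or $\ch\bR\ne2$ and $(J,\La)$ is one of
$$(A_1,4\La_1),\quad (B_n,2\La_1)\ (n\ge2),\quad (D_n,2\La_1)\ (n\ge3),\quad (C_4,\La_4).$$
\item[(T9)] $J$ has two connected components, each of type $A_1$ or $B_n$, and $\La=\beta=\ts$ on each of them.
\end{itemize}
In all other cases it is wild.
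\end{THEOREM}

For $\La_0$ in type $A^{(2)}_{2\ell}$ only (F4) can occur, and we recover the theorem of \cite{AP14}. At higher level in that type, the only non-wild algebras with $\La-\beta$ dominant and $\beta\ge\delta$ are the $R^{m\La_\ell}(\delta)$ with $\ch\bR\ne2$, and they are tame.

One entry of Theorem \ref{A} disagrees with the literature. The case $(C_4,\La_4)$ of (T8) is $R^{\La_0}(2\al_0+3\al_1+2\al_2+\al_3)$ in type $C^{(1)}_\ell$, $\ell\ge4$, which falls among the wild algebras in \cite{AP16b, CH24, AHSW26}. We find that it is wild only in characteristic two; see Remark \ref{C4}. We use no result of those three papers.

The proof rests on the following presentation. The notation is explained in Sections 2 and 3; the $\chi_j$ are explicit polynomials with central coefficients.

\begin{THEOREM}[Theorem \ref{pres}]\label{B}
Let $\lambda=\La-\beta$ be a weight of $V(\La)$ and $\xi\in\rlQ^+$. If $\lambda+\al_j$ is not a weight for any $j\in\supp\xi$, then
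$$e(\beta,\xi)R^\La(\beta+\xi)e(\beta,\xi)\cong\bigl(R^\La(\beta)\otimes R(\xi)\bigr)\big/\bigl(\chi_{\nu_1}(x_1)e(\nu)\mid\nu\in I^\xi\bigr).$$
\end{THEOREM}

Applied along a root string, Theorem \ref{B} shows that the neighbours of a non-wild weight are very restricted. This replaces the type-by-type computations in Fock spaces.

Several ideas come from earlier work. The reduction by derived equivalences and induction functors is that of \cite{AP14}, and its use along chains of dominant weights is taken from \cite{ASW23}. Theorem \ref{B} is an explicit relative of Rouquier's description of isotypic categorifications \cite{R08}, and the computation of $\chi_j$ adapts an intertwiner argument of Kang and Kashiwara \cite[\S4]{KK12}. Section \ref{cube} follows the analysis of $R^{\La_0}(\delta)$ in \cite{AP14}; in simply-laced types it gives the zigzag algebras of \cite{HK01}. Apart from $(C_4,\La_4)$, the cases of Theorem \ref{A} which occur in the papers quoted above are not new.

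The paper is arranged as follows. Section 1 collects facts on dominant weights and on tame and wild algebras. Section 2 recalls cyclotomic quiver Hecke algebras. Theorem \ref{B} is proved in Section 3, and Theorem \ref{A} in Section 4.

\section{Preliminaries}

This section contains the root combinatorics and the wildness criteria that we need. Quiver Hecke algebras do not appear in it.

\subsection{Cartan datum}\label{Cartan}

Let $(a_{ij})_{i,j\in I}$ be an indecomposable Cartan matrix of finite or affine type other than $A^{(1)}_\ell$. We identify $I$ with its Dynkin diagram, which is a tree. We use the simple roots $\al_i$, coroots $h_i$, fundamental weights $\La_i$, positive cone $\rlQ^+$ and Weyl group $\weyl=\langle r_i\rangle$. The invariant form satisfies $(\al_i|\al_j)=d_ia_{ij}$ with $\min d_i=1$. For a real root $\al$ put $d_\al=(\al|\al)/2$. We abbreviate $\langle h_i,\mu\rangle$ to $\mu_i$, and $\langle h_i,\La\rangle$ to $m_i$. In affine type, dominant weights are assumed to have positive level.

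For $J\subseteq I$ put $d_J=\min_{j\in J}d_j$ and $\sigma_J=\sum_{j\in J}\al_j$. A node $j\in J$ is \emph{short in $J$} if $d_j=d_J$. Finite diagrams are numbered as in Bourbaki, with $D_3=A_3$. Affine diagrams are numbered as in \cite{Kac90}. In particular:
$$
\begin{array}{l|l|l}
\text{type}&(d_0,\dots,d_\ell)&\text{coefficients of }\delta\\ \hline
A^{(2)}_{2\ell}&(1,2,\dots,2,4)&(2,\dots,2,1)\\
D^{(2)}_{\ell+1}\ (\ell\ge2)&(1,2,\dots,2,1)&(1,\dots,1)\\
E^{(2)}_6&(1,1,1,2,2)&(1,2,3,2,1)\\
D^{(3)}_4&(1,1,3)&(1,2,1)\\
G^{(1)}_2&(3,3,1)&(1,2,3)\\
A^{(2)}_{2\ell-1}\ (\ell\ge3)&(1,\dots,1,2)&(1,1,2,\dots,2,1)\\
B^{(1)}_\ell\ (\ell\ge2)&(2,\dots,2,1)&(1,1,2,\dots,2)
\end{array}
$$
The first five diagrams are paths. In the last two, both $0$ and $1$ are joined to $2$. Thus $B^{(1)}_2=C^{(1)}_2$.

We use the following features of the diagrams without comment. Two multiple edges occur only in $C^{(1)}_\ell$, $D^{(2)}_{\ell+1}$ and $A^{(2)}_{2\ell}$, at the two ends of a path. A multiple edge and a branch node occur together only in $B^{(1)}_\ell$ and $A^{(2)}_{2\ell-1}$. The ratio $d_i/d_j=3$ occurs only in $G_2$, $G^{(1)}_2$ and $D^{(3)}_4$, and the ratio $4$ only in $A^{(2)}_{2\ell}$.

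Let $K$ be connected of finite type. Then $\ts=\ts(K)$ is the smallest nonzero dominant element of its root lattice \cite{St98}. As a weight of $K$, it equals $\La_1+\La_n$ in type $A_n$. In the other types it is a fundamental weight $\La_k$, and we call $k$ the \emph{marked node}. The marked node is the long leaf in $B_n$ $(n\ge2)$, the node $2$ in $C_n$ $(n\ge3)$ and $D_n$ $(n\ge4)$, and a short leaf in types $E$, $F$, $G$. We have $\ts=\sigma_K$ exactly in types $A$ and $B$. In all other types $k$ is short and $\al_k$ has coefficient $2$ in $\ts$.

The form is positive semidefinite on the root lattice, with radical $0$ or $\Z\delta$. Hence
\begin{equation}\label{pos}
(\mu+\xi|\xi)>0\quad\text{for dominant $\mu$ and }0\ne\xi\in\rlQ^+.
\end{equation}
Computing the norm of $\al+\al_j$, we also get, for a positive real root $\al$ and $j\notin\supp\al$,
\begin{equation}\label{CS}
d_\al\le d_j\ \text{ and }\ \langle h_j,\al\rangle\le-2\quad\Longrightarrow\quad\al+\al_j=\delta.
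\end{equation}

\subsection{Dominant weights}

A dominant weight $\mu'$ \emph{covers} a dominant weight $\mu<\mu'$ if no dominant weight lies strictly between them. Covers were described by Stembridge \cite{St98} in finite type and by Roy \cite{Roy20} in affine type. We prove the version that we use.

\begin{lemma}\label{covers}
Suppose that $\mu'$ covers $\mu$, and put $\gamma=\mu'-\mu$ and $K=\supp\gamma$. Then $K$ is connected, $\gamma\le\delta$ in affine type, and one of the following holds.
\begin{itemize}
\item[(C1)] $K$ is of finite type, $\gamma=\ts(K)$ and $\mu|_K=0$.
\item[(C2)] $\gamma=\sigma_K$ is a real root with $d_\gamma=d_K$ and $(\gamma|\mu)>0$. Either $|K|=1$, or $K$ is a slope whose only multiple edge is the last one and $\mu'|_K\in\{\La_1,\La_1+\La_r\}$.
\item[(C3)] $\gamma=\delta$. Either $\mu'|_I=\La_a$ for a short node $a$ with coefficient one in $\delta$, or $(I,\mu'|_I)$ is one of
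\begin{equation}\label{three}
(A^{(2)}_{2\ell},\La_0),\qquad(B^{(1)}_\ell,\La_\ell),\qquad(D^{(2)}_{\ell+1},\La_0+\La_\ell).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
If $0<\xi\le\gamma$ and $\mu'-\xi$ or $\mu+\xi$ is dominant, then $\xi=\gamma$. In particular $K$ is connected. In affine type, the part of $\delta$ supported on a proper connected subdiagram $L$ is dominant for $L$, so $\ts(L)\le\delta$. Thus $\gamma\le\delta$ will follow from (C1)--(C3).

The weight $\mu'-\sigma_L$ is dominant in three situations: $L=\{i\}$ and $\mu'_i\ge2$; $L=A_n$ with $n\ge2$ and $\mu'$ is positive at both ends; $L$ is a slope whose only multiple edge is the last one, and $\mu'$ is positive at its first node. If $K$ contains such an $L$, then $\gamma=\sigma_L$ and $L$ contains no smaller one. This gives (C1) or (C2).

Suppose that there is no such $L$. Every node of $K$ that is not short begins a slope of the third kind, and the short nodes form a connected subdiagram unless $K=D^{(2)}_{\ell+1}$. Also $\mu'|_K\ne0$ by \eqref{pos}. So either we have the last pair in \eqref{three}, and then $\gamma=\delta$, or $\mu'|_K=\La_i$ with $i$ short in $K$. Assume the latter.

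Let $\gamma\ne\delta$. Then $\gamma\not\ge\delta$, so $(\gamma|\gamma)>0$ and $\langle h_j,\gamma\rangle>0$ for some $j\in K$. This forces $j=i$ and $\mu_i=0$. Let $L$ be the component of $\{j\in K\mid\mu_j=0\}$ containing $i$. It has finite type, and the part of $\gamma$ supported on $L$ is dominant for $L$, so $\ts(L)\le\gamma$. The weight $\mu+\ts(L)$ is nonnegative on $L$, on $K\setminus L$ by \eqref{CS}, and outside $K$ because $\mu+\gamma$ is. Hence (C1) holds.

Let $\gamma=\delta$. If a component $L$ of $I\setminus\{i\}$ contains a short node of $I$, then $\mu+\ts(L)$ is not dominant, and \eqref{CS} gives $\ts(L)+\al_i=\delta$. Otherwise $i$ is the only short node, and $I$ is $A^{(2)}_{2\ell}$, $B^{(1)}_\ell$ or $G^{(1)}_2$. The last is impossible, since $\La_2-\ts(G_2)$ is dominant.
\end{proof}

\subsection{Tame and wild algebras}

A \emph{corner} of an algebra $C$ is an algebra $eCe$ with $e$ an idempotent. If a corner or a quotient of $C$ is wild, or of infinite type, then so is $C$. An algebra with radical square zero has finite type if and only if its separated quiver is a union of Dynkin diagrams, and it is wild if and only if some component is neither Dynkin nor Euclidean. See \cite[Ch.~I]{Er90} for these facts. Brauer tree algebras have finite type, special biserial algebras are not wild \cite{WW85}, and an algebra with a non-wild degeneration is not wild \cite{Ge95}.

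\begin{defn}
A finite-dimensional algebra $C$ is a \emph{line algebra} if it is generated by orthogonal idempotents $e_1,\dots,e_r$ with sum $1$ and radical elements $u_s\in e_sCe_{s+1}$, $v_s\in e_{s+1}Ce_s$, $g\in e_1Ce_1$, $g'\in e_rCe_r$ such that
$$u_su_{s+1}=v_{s+1}v_s=0,\quad gu_1=v_1g=0,\quad u_{r-1}g'=g'v_{r-1}=0,\quad gg'=g'g=0.$$
\end{defn}

A line algebra is a quotient of a special biserial algebra, so it is not wild.

Let $\Nak_a$ be the path algebra of $1\rightleftarrows2$ modulo the paths of length $a$. Let $\Gamma$ be the quiver $1\rightleftarrows2$ with one loop added at each vertex.

\begin{lemma}\label{wild}
A basic algebra $C$ is wild in each of the following cases.
\begin{itemize}
\item[(W1)] A component of its separated quiver properly contains a cycle, possibly a double edge. This happens if the quiver contains $\Gamma$, or a vertex with two loops, together with a further incident arrow.
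\item[(W2)] $C=\bR[x,y]/\mathfrak a$ with $\mathfrak a\subseteq(y^2)+(x,y)^3$.
\item[(W3)] $C$ maps onto $(\Nak_a\otimes\bR[x]/(x^b))/\Rad^3$, where $\{a,b\}=\{2,3\}$.
\item[(W4)] $C$ has quiver $\Gamma$ and $\dim\Rad^2C/\Rad^3C\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
(W1) follows from the criterion above, and (W2) is \cite[(1.2)]{Ri75}. For the others, recall that a Galois covering of a non-wild algebra is not wild \cite{DS85}, and that the Tits form of a non-wild algebra without oriented cycles is nonnegative on nonnegative vectors \cite{dlP91}.

The algebra in (W3) is covered by the commutative grid $\Z^2$ in which paths of length three, and paths of length two in one of the two directions, vanish. Three consecutive antidiagonals have vertices $a_j,b_j,c_j$ and arrows $a_j\to b_j,b_{j+1}$ and $b_j\to c_j,c_{j+1}$. There is one relation from $a_j$ to $c_j$ and one from $a_j$ to $c_{j+1}$. On the vector
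$$(a_0,a_1,a_2)=(c_2,c_3,c_4)=(2,4,2),\qquad(b_0,\dots,b_4)=(1,4,6,4,1),$$
the Tits form equals $118-140+20<0$.

In (W4), $C/\Rad^3C$ is graded by path length. Three consecutive layers of the corresponding covering have six vertices, eight arrows and at most $8-5=3$ relations. On $(1,1;2,2;1,1)$ the Tits form is at most $12-16+3<0$.
\end{proof}

\subsection{Adjoining roots of a polynomial}

Let $B$ be a basic, indecomposable, graded symmetric algebra whose symmetrizing form is supported in degree $D$. Assume that its quiver has as many arrows $s\to s'$ as $s'\to s$. Fix $d>0$ and
$$f(t)=t^n+z_1t^{n-1}+\dots+z_n,$$
where $z_k\in B$ is central and homogeneous of degree $kd$. In particular $z_k\in\Rad B$. Let $B\langle f,k\rangle$ be the quotient of $B[c_1,\dots,c_k]$, $\deg c_i=id$, by the coefficients of the remainder of $f$ modulo $t^k-c_1t^{k-1}+\dots+(-1)^kc_k$. Thus $B\langle f,1\rangle=B[x]/(f(x))$.

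\begin{lemma}\label{one}
Suppose that $n\ge2$ and that $C=B[x]/(f(x))$ is not wild. Then one of the following holds.
\begin{itemize}
\item[(a)] $B=\bR[y]/(y^N)$ with $y$ homogeneous, and $N=1$, or $N=n=2$, or $\deg y\in\{(n-1)d,nd\}$.
\item[(b)] $n=2$, and $B$ is a Brauer tree algebra with two edges and exceptional multiplicity $c\ge1$. Its two local corners lie in degrees divisible by $2d$, and $D=2cd$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $B$ be local. If it needs two generators, pass to a quotient $\bR[y,y']/(y,y')^2$. If $z_n$ becomes zero, $C$ has three loops. Otherwise we may take $y'=z_n$. The relation $f(x)=0$ then expresses $y'$ as an element of $(x,y)^2$, and (W2) applies. Hence $B=\bR[y]/(y^N)$.

Suppose that (a) fails, so that $N\ge2$ and $z_{n-1},z_n\in(y^2)$. If $n\ge3$, both relations of $C$ lie in $(y^2)+(x,y)^3$. If $n=2$, then $N\ge3$, and $z_2\in(y^3)$ because $\deg y\ne d$. So both relations lie in $(x^2)+(x,y)^3$. Each case contradicts (W2).

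Now let $B$ be non-local. By the first paragraph, every local corner of $B$ has one generator. Let $B'$ be the quotient of $B/\Rad^2B$ by its loops. The $z_k$ vanish in $B'$, so $C$ maps onto $B'\otimes\bR[x]/(x^n)$. By (W1) the quiver of $C$ is $\Gamma$. So $B'=\Nak_2$, and $n=2$ by (W3). Let $u\in e_1Be_2$ and $v\in e_2Be_1$ be homogeneous arrows. As $C$ has only one loop at each vertex $s$, the algebra $B$ has at most one loop there, and if it has one then $z_2e_s$ is such a loop.

If $B$ has two loops, sending $z_2e_s$ to $-x^2e_s$ defines a surjection from $C$ onto $(\Nak_2\otimes\bR[x]/(x^3))/\Rad^3$. This contradicts (W3).

Suppose that $y=z_2e_2$ is the only loop. Then $e_2Be_2=\bR[y]/(y^{c+1})$ for some $c$, and $vu\in(y^2)$ and $z_2e_1\in u\bR[y]v$. Thus $uy=z_2e_1u\in uy^2\bR[y]$, which gives $uy=0$. Likewise $yv=0$. Since $B$ is symmetric, $vu$ is a nonzero multiple of $y^c$. This is (b).

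If $B$ has no loop, then $B=\Nak_{2c+1}$. If $\deg uv\ne2d$, then $z_1\in\Rad^2B$ and $z_2\in\Rad^4B$, contrary to (W3). So (b) holds again.
\end{proof}

\begin{lemma}\label{two}
Suppose that $k\ge2$, $n\ge2k$, and that $B\langle f,k\rangle$ is not wild. Then $k=2$, $n=4$ and $B=\bR[y]/(y^m)$, where $m=1$ or $\deg y=4d$.
\end{lemma}

\begin{proof}
The quotient $H=\bR\langle t^n,k\rangle$ has relations in degrees at least $(n-k+1)d$. So it has three loops if $k\ge3$. If $k=2$ and $n\ge5$, its relations lie in $(c_2^2)+(c_1,c_2)^3$. Hence $k=2$ and $n=4$. If $B$ is not local, the quotient $B'\otimes H$, with $B'$ as above, is wild by (W1).

So $B$ is local. The two relations have degrees $3d$ and $4d$, and are congruent to $z_3$ and $z_4$ modulo the square of the radical. Consider a graded quotient $\bR[y]/(y^2)$ of $B$. If $z_3$ and $z_4$ vanish in it, we get three loops. If $z_3$ does not vanish, we can eliminate $y$. The remaining relations on $c_1,c_2$ have degree at least $4d$, and (W2) applies. Hence every homogeneous generator of $B$ has degree $4d$. Two such generators would again leave three loops.
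\end{proof}

\section{Cyclotomic quiver Hecke algebras}

In this section we fix the definition of the algebras and state the general results on them that we use.

\subsection{Quiver Hecke algebras}

Put $Q_{ii}=0$, and $Q_{ij}=1$ if $a_{ij}=0$. For adjacent nodes put
$$Q_{ij}(t,t')=Q_{ji}(t',t)=\pm\bigl(t^{-a_{ij}}-(t')^{-a_{ji}}\bigr).$$
Since $I$ is a tree, any other admissible choice of polynomials is brought to this form by rescaling the generators below.

For $\beta\in\rlQ^+$ of height $|\beta|=n$, let $I^\beta$ be the set of $\nu\in I^n$ with $\sum_k\al_{\nu_k}=\beta$.

\begin{defn}
The \emph{quiver Hecke algebra} $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, by elements $x_1,\dots,x_n$ commuting with each other and with the $e(\nu)$, and by $\psi_1,\dots,\psi_{n-1}$. The remaining relations are
\begin{gather*}
\psi_ke(\nu)=e(s_k\nu)\psi_k,\qquad\psi_k\psi_l=\psi_l\psi_k\quad(|k-l|>1),\\
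\psi_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\psi_kx_l-x_{s_k(l)}\psi_k)e(\nu)=\delta_{\nu_k\nu_{k+1}}(\delta_{l,k+1}-\delta_{lk})e(\nu),\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\nu)
=\delta_{\nu_k\nu_{k+2}}\tfrac{Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu).
\end{gather*}
The \emph{cyclotomic quiver Hecke algebra} $R^\La(\beta)$ is the quotient by all $x_1^{m_{\nu_1}}e(\nu)$.
\end{defn}

We call $x_ke(\nu)$ a \emph{dot} of \emph{colour} $\nu_k$. We use half the usual grading: this dot has degree $d_{\nu_k}$, and $\deg\psi_ke(\nu)=-(\al_{\nu_k}|\al_{\nu_{k+1}})/2$. After fixing reduced expressions, the elements $\psi_wx_1^{k_1}\cdots x_n^{k_n}e(\nu)$ form a basis of $R(\beta)$ \cite{KL09, KL11, R08}.

When $\La$ is understood we write $R_\lambda=R^\La(\La-\lambda)$. We write $R^\lambda_J(\xi)$ for the algebra attached to a subdiagram $J$ and the weight $\lambda|_J$. The idempotent $e(\beta,\xi)$ is the sum of the $e(\nu)$ over all concatenations $\nu$ of a word in $I^\beta$ and a word in $I^\xi$.

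\subsection{Categorification of integrable modules}

Let $P(\La)$ be the set of weights of $V(\La)$. The \emph{defect} is $\df\lambda=((\La|\La)-(\lambda|\lambda))/2$. It is $\weyl$-invariant. On $P(\La)$ it is nonnegative and vanishes exactly on $\weyl\La$ \cite[Prop.~11.4]{Kac90}. For a real root $\al$,
\begin{equation}\label{defect}
\df(\lambda+k\al)=\df\lambda-k(\langle\al^\vee,\lambda\rangle+k)d_\al.
\end{equation}

\begin{thm}[{\cite{KK12}}]\label{KK}
The restriction and induction functors $E_i$ and $F_i$ are exact and preserve projective modules. They identify the sum of the Grothendieck groups of projective $R_\lambda$-modules with $V(\La)$. In particular, $R_\lambda$ has $\dim V(\La)_\lambda$ simple modules. Up to grading shifts, $E_iF_j\cong F_jE_i$ for $i\ne j$, and $E_iF_i\cong F_iE_i\oplus\mathrm{id}^{\oplus\lambda_i}$ on $R_\lambda$-modules if $\lambda_i\ge0$.
\end{thm}

The graded form of this theorem gives the following dimension formula; see also \cite{HS24}. Let $(\ ,\ )$ be the symmetric form on the quantum module $V_q(\La)$ with $(v_\La,v_\La)=1$ for which $e_i$ and $f_i$ are adjoint. Put $f_\nu=f_{\nu_n}\cdots f_{\nu_1}$. Then
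\begin{equation}\label{dim}
\dim_qe(\nu)R_\lambda e(\nu')=q^{\df\lambda}(f_\nu v_\La,f_{\nu'}v_\La),
\end{equation}
where $\dim_qM=\sum_k(\dim M_k)q^{2k}$. The formula extends to self-dual indecomposable projective modules and their classes. We write $[n]_i$ for the quantum integer in $q^{d_i}$, and omit $i$ if $d_i=1$.

\begin{thm}[{\cite{SVV17}}]\label{sym}
The algebra $R_\lambda$ has a symmetrizing form supported in degree $\df\lambda$.
\end{thm}

The simple modules are self-dual for the anti-involution fixing the generators \cite{KL09, KL11}. So if $R_\lambda$ is indecomposable, its basic algebra satisfies the assumptions of Lemmas \ref{one} and \ref{two}, with $D=\df\lambda$.

\section{Idempotent subalgebras of $R^\La(\beta)$}

Throughout this section, $\lambda=\La-\beta\in P(\La)$ and $n=|\beta|$. We fix $J\subseteq I$ such that $\lambda+\al_j\notin P(\La)$ for all $j\in J$.

\subsection{The polynomials $\chi_j$}

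Define $\mathsf a_j,\mathsf b_j\in R_\lambda[t]$ by
$$\mathsf a_j(t)e(\nu)=\pm\,t^{m_j}\prod_{\nu_k\ne j}Q_{j\nu_k}(t,x_k)e(\nu),\qquad
\mathsf b_j(t)e(\nu)=\prod_{\nu_k=j}(t-x_k)e(\nu),$$
with the sign that makes $\mathsf a_j$ monic. The coefficients are symmetric in the dots of each colour, so they are central. Put
\begin{equation}\label{chi}
\chi_j(t)=\mathsf a_j(t)/\mathsf b_j(t)^2.
\end{equation}

\begin{lemma}\label{chilemma}
For $j\in J$, $\chi_j$ is a monic polynomial of degree $\lambda_j$ with central coefficients, and $\chi_j(x_{n+1})e(\beta,\al_j)=0$ in $R_{\lambda-\al_j}$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Put $e=e(\beta,\al_j)$ and $M=R_\lambda[x_{n+1}]$, and consider
$$\widetilde M=R(\beta+\al_j)e\otimes_{R(\beta)}R_\lambda=\bigoplus_{k=1}^{n+1}\psi_k\cdots\psi_nM.$$
It is a right $M$-module. Since $R_{\lambda+\al_j}=0$, every $e(\nu)$ with $\nu_n=j$ vanishes in $R_\lambda$. Hence $e\widetilde M=M$. The element $\omega=\sum_\nu x_1^{m_{\nu_1}}e(\nu)$ kills $M$ and commutes with $\psi_2,\dots,\psi_n$. The element
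$$\Theta=e\psi_n\cdots\psi_1\omega\psi_1\cdots\psi_ne\otimes1\in M$$
maps to zero in $R_{\lambda-\al_j}$.

Let $\varphi_ke(\nu)$ be $\psi_ke(\nu)$ if $\nu_k\ne\nu_{k+1}$, and $(\psi_kx_k-x_k\psi_k)e(\nu)$ otherwise. The defining relations give $\varphi_kx_l=x_{s_k(l)}\varphi_k$ and $\varphi_k^2e(\nu)=(Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})+\delta_{\nu_k\nu_{k+1}})e(\nu)$. Therefore
$$e\varphi_n\cdots\varphi_1\omega\varphi_1\cdots\varphi_ne=\pm\mathsf a_j(x_{n+1}).$$
On the other hand, expanding the product gives
$$\varphi_1\cdots\varphi_ne\in\pm\psi_1\cdots\psi_n\mathsf b_j(x_{n+1})e+\sum_{k\ge2}\psi_k\cdots\psi_nR(\beta)[x_{n+1}]e,$$
and $e\varphi_n\cdots\varphi_1$ has the mirror expansion. The terms with $k\ge2$ on either side contribute zero on $M$, because $\omega$ moves past them and then acts on $M$. Hence $\mathsf a_j=\pm\mathsf b_j\Theta\mathsf b_j$ in $M$. As $\mathsf b_j$ is monic and central, $\chi_j(x_{n+1})=\pm\Theta$.
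\end{proof}

\subsection{The presentation}

\begin{thm}\label{pres}
Let $\xi\in\rlQ^+$ be supported on $J$. Let $e\in R_\lambda$ be an idempotent, $B=eR_\lambda e$, and let $\tilde e$ be the image of $e\otimes1\in R_\lambda\otimes R(\xi)$ in $R_{\lambda-\xi}$. Then concatenation induces an isomorphism
$$\bigl(B\otimes R(\xi)\bigr)\big/\bigl(\chi_{\nu_1}(x_1)e(\nu)\mid\nu\in I^\xi\bigr)\ \cong\ \tilde eR_{\lambda-\xi}\tilde e,$$
where $x_1$ and $e(\nu)$ are the generators of $R(\xi)$.
\end{thm}

\begin{proof}
The coefficients of the $\chi_j$ are central, so it suffices to treat $e=1$, where $\tilde e=e(\beta,\xi)$. Call the left hand side $C$. The map is well defined by Lemma \ref{chilemma}.

As a bimodule over $R(\beta)\otimes R(\xi)$, the right hand side is generated by the $\tilde e\psi_w\tilde e$, where $w$ runs over the minimal double coset representatives for $\mathfrak S_n\times\mathfrak S_{|\xi|}$. If $w\ne1$ then $w(n)>n$, so only words whose $n$th letter lies in $J$ contribute. Their idempotents vanish in $R_\lambda$. Hence the map is surjective.

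The lower coefficients of the $\chi_j$ generate a nilpotent ideal $\mathfrak z$ of $B$. Each $\mathfrak z^kC/\mathfrak z^{k+1}C$ is a quotient of $(\mathfrak z^k/\mathfrak z^{k+1})\otimes R^\lambda_J(\xi)$, so $\dim C\le\dim B\cdot\dim R^\lambda_J(\xi)$. The class $v$ of $R_\lambda$ in $V(\La)$ is a highest weight vector for $J$. Thus \eqref{dim} at $q=1$ gives
$$\dim\tilde eR_{\lambda-\xi}\tilde e=\sum_{\nu,\nu'\in I^\xi}(f_\nu v,f_{\nu'}v)=(v,v)\dim R^\lambda_J(\xi)=\dim B\cdot\dim R^\lambda_J(\xi).$$
So the map is bijective.
\end{proof}

\begin{cor}\label{corner}
\begin{itemize}
\item[(1)] If $\lambda\in\weyl\La$ is nonnegative on $J$ and $\supp\xi\subseteq J$, then $R^\lambda_J(\xi)$ is a corner of $R_{\lambda-\xi}$.
\item[(2)] If $\lambda+\al_j\notin P(\La)$ and $B$ is a corner of $R_\lambda$, then $B\langle\chi_j,k\rangle$ is a corner of $R_{\lambda-k\al_j}$. The $c_i$ are the elementary symmetric functions of the $k$ new dots.
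\end{itemize}
\end{cor}

\begin{proof}
(1) We have $\lambda+\al_j\notin P(\La)$ by \eqref{defect}, and $R_\lambda$ is a matrix algebra; see Proposition \ref{weyl}. Take $B=\bR$.

(2) The nilHecke algebra $R(k\al_j)$ is the algebra of endomorphisms of $\bR[x_1,\dots,x_k]$ over the symmetric polynomials. The elements $1,x_1,\dots,x_1^{k-1}$ are part of a basis of this free module. So the matrix entries of $\chi_j(x_1)$ generate the same ideal as the coefficients of the remainder of $\chi_j$ modulo $\prod_i(t-x_i)$.
\end{proof}

We call the use of (2) with $k=1$ or $2$ \emph{adding $j$} or \emph{adding $j$ twice}. If $\chi_j=t-z$, then adding $j$ leaves the corner unchanged, and the new dot equals $z$.

\section{Representation type of $R^\La(\beta)$}

We first compute the algebras listed in Theorem \ref{A}, together with a few wild ones. Then we prove by induction that the list is complete.

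\subsection{Reduction to dominant weights}

The next result is a consequence of the work of Chuang and Rouquier \cite{CR08}.

\begin{prop}[{\cite[\S4.1]{AP14}}]\label{weyl}
For $w\in\weyl$, the algebras $R_\lambda$ and $R_{w\lambda}$ are derived equivalent and have the same representation type. In particular, their centres are isomorphic, and $R_{w\La}$ is a matrix algebra.
\end{prop}

\begin{lemma}\label{mono}
\begin{itemize}
\item[(1)] If $\lambda_i>0$ and $R_\lambda$ is wild, then $R_{\lambda-\al_i}$ is wild.
\item[(2)] If $\mu\le\mu'$ are dominant and $R_{\mu'}$ is wild, then $R_\mu$ is wild.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{KK}, every module $M$ is a summand of $E_iF_iM$, and $\dim F_iM$ is bounded by a constant times $\dim M$. These two properties transfer wildness, by \cite[Prop.~2.3]{EN02}.

(2) If $\lambda=\mu+\xi$ with $0\ne\xi\in\rlQ^+$, then $\lambda_i>0$ for some $i\in\supp\xi$ by \eqref{pos}. So we can descend from $\mu'$ to $\mu$ by steps as in (1).
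\end{proof}

The same descent shows that every dominant $\mu\le\La$ lies in $P(\La)$.

\subsection{The algebra $R^\La(\sigma)$}

Let $J$ be connected, $B$ a commutative algebra, and $\chi_j\in B[t]$ any monic polynomials. Put
$$C=\bigl(B\otimes R(\sigma_J)\bigr)\big/\bigl(\chi_{\nu_1}(x_1)e(\nu)\bigr).$$
The dot $X_j$ of colour $j$ is central, and we write $Q_{jk}$ for $Q_{jk}(X_j,X_k)$. A word orients each edge of $J$ from the earlier letter to the later one. Words with the same orientation $o$ differ by exchanges of non-adjacent nodes, so their idempotents are isomorphic. Choose one of them, $e_o$, for each $o$. Up to Morita equivalence we replace $C$ by $\bigoplus e_oCe_{o'}$.

\begin{lemma}\label{orient}
The $B[X_j\mid j\in J]$-module $e_oCe_{o'}$ has a generator $\psi_{oo'}$ whose annihilator is generated by the elements
$$\chi_j(X_j)\prod_{k\to j\text{ in both $o$ and $o'$}}Q_{jk}\qquad(j\in J).$$
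Moreover $\psi_{oo''}\psi_{o''o'}=(\prod Q_{jk})\psi_{oo'}$, the product being over the edges at which $o''$ differs from both $o$ and $o'$.
\end{lemma}

\begin{proof}
In $B\otimes R(\sigma_J)$ the module is free on one element $\psi_w$, and the product formula follows from the quadratic and braid relations. The defining ideal of $C$ is generated by the $\chi_j(X_j)e_{o''}$ with $j$ a source of $o''$. The product $\psi_{oo''}\chi_j(X_j)\psi_{o''o'}$ is always a multiple of the displayed element times $\psi_{oo'}$. It is equal to it when $o''$ is obtained from $o$ by reversing the arrows into $j$.
\end{proof}

For $R^\La(\sigma)$ we have $B=\bR$ and $\chi_j=t^{m_j}$. Its simple modules correspond to the orientations all of whose sources $j$ have $m_j>0$.

Suppose that $J$ is a path $1,\dots,r$ and $\chi_j=1$ for $1<j<r$. Then only the orientations $o_s$, in which every arrow points towards $s$, can survive. We put $e_s=e_{o_s}$, $u_s=\psi_{o_so_{s+1}}$ and $v_s=\psi_{o_{s+1}o_s}$. By Lemma \ref{orient},
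\begin{equation}\label{path}
e_sCe_{s'}=0\ \ (|s-s'|\ge2),\qquad u_sv_s=Q_{s,s+1}e_s,\qquad v_su_s=Q_{s,s+1}e_{s+1}.
\end{equation}

\begin{prop}\label{sigma}
The algebra in {\rm(F1)} is Morita equivalent to $\bR[X_r]/(X_r^{md_1/d_r})$. The algebra in {\rm(F2)} is a Brauer tree algebra with $r$ edges and exceptional multiplicity $d_{r-1}/d_r$. The algebras in {\rm(T1)} and {\rm(T2)} are tame.
\end{prop}

\begin{proof}
In (F1) there is one orientation, and the relations are $X_1^m=0$ and $Q_{s,s+1}=0$.

Let $\La=m\La_1+\La_r$ with $m\ge1$. In $e_sCe_s$ we have $X_j=0$ for $j>s$, and $X_j$ is a power of $X_{s-1}$ for $j<s$. So this corner is generated by $X_s$ and, if $s>1$, by $Q_{s-1,s}$. We have $u_sv_s=\pm X_se_s$, and $X_r$ kills $u_{r-1}$ and $v_{r-1}$. Hence $C$ is a line algebra with $g=0$ and $g'=X_re_r$. Put $N=md_1/d_{r-1}$. Then
$$e_rCe_r=\bR[X_{r-1},X_r]/(X_{r-1}^N,\ X_rQ_{r-1,r}).$$
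If $N\ge2$, this has two loops, so $C$ is tame. If $N=1$, then $e_sCe_s=\bR[X_s]/(X_s^2)$ and $\dim e_sCe_{s+1}=1$ for $s<r$, and \eqref{path} gives the relations of the stated Brauer tree algebra.

In (T2) there are two orientations, which differ at the edge between $1$ and $2$. If $r\ge3$, then $X_2=\dots=X_{r-1}=X_r^2$. In both cases $Q_{12}=\pm(X_1-X_r^b)$ with $b=d_1/d_r\ge2$, and the two corners are $\bR[X_1,X_r]/(X_1^2,X_r^2)$ and $\bR[X_r]/(X_r^{b+2})$. So $C$ has infinite type. It is generated by the two idempotents, the arrows $u,v$ and the two components $x,y$ of $X_r$, and
$$x^2=0,\qquad uy=xu,\qquad yv=vx,\qquad vu=\pm y^b.$$
Filter $C$ increasingly by giving $x,y,u,v$ the weights $1,2,b+1,b+1$. The associated graded algebra is a degeneration of $C$ and satisfies $x^2=uy=yv=vu=0$. It is a quotient of a special biserial algebra, so $C$ is tame.
\end{proof}

Let $Z_r(N)$ be the algebra $C$ for $J=A_r$ and $B=\bR[y]/(y^N)$, with $\chi_1=t-y$, $\chi_r=t+y$ and all other $\chi_j=1$. For $r=1$ we take $\chi_1=t^2-y^2$.

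\begin{lemma}\label{Z}
Let $N\ge2$. If $\ch\bR\ne2$, then $Z_r(N)$ is a tame line algebra with $g=(X_1-y)e_1$ and $g'=(X_r+y)e_r$. If $\ch\bR=2$, it is wild, except that $Z_1(2)$ is tame.
\end{lemma}

\begin{proof}
In $e_sCe_s$ we have $X_j=y$ for $j<s$ and $X_j=-y$ for $j>s$. Hence
$$e_sCe_s=\bR[X_s,y]/\bigl(y^N,(X_s-y)(X_s+y)\bigr),$$
which has two loops. If $\ch\bR\ne2$, it is generated by $X_s\pm y$, and the first claim follows from \eqref{path}. If $\ch\bR=2$, the substitution $X_j\mapsto X_j+y$ gives $Z_r(N)\cong Z_r(1)\otimes B$. For $r\ge2$, the algebra $Z_r(1)$ has the corner $\Nak_3$, and (W3) applies. For $r=1$ we get $\bR[x,y]/(x^2,y^N)$. This is special biserial for $N=2$, and wild for $N\ge3$ by (W2).
\end{proof}

\subsection{Algebras with radical cube zero}\label{cube}

\begin{prop}\label{zigzag}
The algebra in {\rm(F3)} has finite type, and its simple modules correspond to the short nodes of $J$. For the three pairs $(I,\La)$ in \eqref{three}, the algebra $R^\La(\delta)$ is of finite type, tame and tame, respectively.
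\end{prop}

\begin{proof}
We may take $J=I$. Put $\mu=\La-\beta$ and $D=\df\mu$, so $D=1$ in (F3) and $D=2$ otherwise. In each case $\df(\mu+\al_i)=D-(\mu_i+1)d_i\le0$ for all $i$. Let $I_1$ be the set where equality holds. It consists of the short nodes in (F3), and it is $I\setminus\{\ell\}$, $I$, $I$ for the three pairs. For adjacent $i,j\in I_1$ we have $r_j(\mu+\al_i)=\mu+\al_i+\al_j=r_i(\mu+\al_j)$. Since $I_1$ is connected and some $\mu+\al_i$ is a weight, $\mu+\al_i\in\weyl\La$ for all $i\in I_1$.

Let $L_i$ be the simple $R_{\mu+\al_i}$-module and $P_i=F_iL_i$. Then $\End P_i=\bR[x]/(x^{\mu_i+2})$, and every indecomposable projective $R_\mu$-module is some $P_i$. For $i\ne j$ we have $\Hom(P_i,P_j)\cong\Hom(E_jL_i,E_iL_j)$. By \eqref{dim}, its graded dimension is $q^D$ if $i$ and $j$ are adjacent, and $0$ otherwise.

So the basic algebra lies in degrees $0$, $D/2$ and $D$, and its socle is the part of degree $D$. Factoring out the socle of a self-injective algebra does not change the representation type. The quotient has radical square zero, and its quiver is the double of $I_1$ with a loop at each $i$ with $\mu_i=1$. The separated quiver consists of two copies of $I_1$ in (F3). For the three pairs it has type $A_{2\ell}$, $\widetilde D_{2\ell+1}$ and $\widetilde A_{2\ell+1}$.
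\end{proof}

\subsection{The algebra $R^{\La_0}(2\delta)$ and related algebras}

\begin{prop}\label{sporadic}
The following algebras are tame and indecomposable:
\begin{itemize}
\item[(1)] $R^{\La_0}(2\delta)$ in type $D^{(2)}_{\ell+1}$, and the algebra in {\rm(T3)};
\item[(2)] $R^{\La_0}(2\delta)$ and $R^{\La_1}(\delta)$ in type $D^{(3)}_4$;
\item[(3)] the algebra in {\rm(T6)}.
\end{itemize}
\end{prop}

\begin{proof}
Put $\mu=\La-\beta$ in each case.

(1) It is proved in \cite{AP16a} that the first algebra is tame, that each $\mu+\al_i$ has multiplicity one, and that $\mu+\al_i\in\weyl\La_0$ for $i<\ell$. Let $\theta$ be the highest root of $\{1,\dots,\ell\}=B_\ell$. Then $\mu+\theta\in\weyl\La_0$. By Corollary \ref{corner}(1), the algebra in (T3) is a corner of $R^{\La_0}(2\delta)$, so it is not wild. It has infinite type by the independent computation \eqref{Bcorner} below.

For either algebra, let $M_i$ be the indecomposable projective module of weight $\mu+\al_i$. The $F_iM_i$ are indecomposable by Corollary \ref{corner}(2), and they exhaust the indecomposable projective modules. For adjacent $i,j$, the modules $E_jM_i$ and $E_iM_j$ are nonzero, and their weight is conjugate to $\mu+\al_i$ or $\mu+\al_j$. So that weight has multiplicity one, and $\Hom(F_iM_i,F_jM_j)\ne0$. This proves indecomposability.

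(2) The weight $\lambda=\mu+\al_0+\al_1$ equals $r_2r_1r_2r_1r_0\La_0$, respectively $r_2r_1\La_1$, and $(\lambda_0,\lambda_1)$ is $(2,1)$, respectively $(1,2)$. By Corollary \ref{corner}(1), $R_\mu$ has a corner of type (T1) with two simple modules. The two algebras are Morita equivalent if $\dim V(\La)_\mu\le2$. Now $\df\mu=2$, so $\mu+\al_2$ is not a weight. One of $\mu+\al_0$ and $\mu+\al_1$ has defect zero. The other is conjugate to $\La_0-\delta$, respectively equal to $\La_1-\ts(G_2)$. Each has multiplicity one, and the bound follows.

(3) Corollary \ref{corner}(1), with $\lambda=\La-\al_{\ell-1}-\al_\ell$ and $J=I\setminus\{\ell\}$, gives a corner of type (T2). Its idempotent is the sum of the $e(\nu)$ with $\nu=(\ell-1,\ell,\dots)$. If $e(\nu)\ne0$, the letters before $\ell$ form a word of the vector representation of $B_\ell$ with at most one $0$. So they are $\ell-1,\ell-2,\dots,k$ for some $k$, and $\ell$ can be moved to the second place by invertible crossings. Hence the corner is Morita equivalent to $R_\mu$.
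\end{proof}

\begin{lemma}\label{G2}
In type $G_2$, with long node $l$ and short node $s$, the algebra $R^{\La_l+\La_s}(\al_l+2\al_s)$ is wild.
\end{lemma}

\begin{proof}
The defect is $4$. Let $P$ and $P'$ be the projective modules with classes $f_s^{(2)}f_lv_\La$ and $f_sf_lf_sv_\La$. By \eqref{dim},
\begin{align*}
\dim_q\End P&=q^4[4][3]/[2]=1+q^2+2q^4+q^6+q^8,\\
\dim_q\End P'&=q^4([2][2]_l+1)=1+q^2+q^4+q^6+q^8,\\
\dim_q\Hom(P,P')&=q^4[3]=q^2+q^4+q^6.
\end{align*}
The part of degree $1$ of $\End(P\oplus P')$ gives the quiver $\Gamma$, and the part of degree $2$ has dimension $5$. If there is a further arrow, (W1) applies. Otherwise (W4) applies.
\end{proof}

\subsection{The algebra $R^{m\La_a}(\delta)$}

Let $I$ be affine, and let $\al_a$ have coefficient one in $\delta$. Put $\La=m\La_a$ and $\mu=\La-\delta$. Every word $\nu$ with $e(\nu)\ne0$ begins with $a$. So the weight spaces $V(\La)_{\mu+\xi}$, with $\xi$ in the root lattice of $I\setminus\{a\}$, form the simple module $\overline V$ of highest weight $\delta-\al_a$ for $I\setminus\{a\}$. Corollary \ref{corner}(1) also gives
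\begin{equation}\label{shadow}
R^{\La_a}(\delta)\cong R^{\delta-\al_a}_{I\setminus\{a\}}(\delta-\al_a).
\end{equation}
We call the pairs $(m\La_a,\delta)$, and the pairs $(\delta-\al_a,\delta-\al_a)$ on $I\setminus\{a\}$, \emph{standard}. In untwisted type $\overline V$ is the adjoint representation. In the twisted types other than $D^{(2)}_{\ell+1}$ it is as follows.
$$
\begin{array}{l|l|l|c}
I&a\text{ short}&a\text{ long}&\dim\overline V_0\\ \hline
A^{(2)}_{2\ell-1}&(C_\ell,\ts)&(D_\ell,2\La_1)&\ell-1\\
E^{(2)}_6&(F_4,\ts)&(C_4,\La_4)&2\\
D^{(3)}_4&(G_2,\ts)&(A_2,3\La_1)&1\\
A^{(2)}_{2\ell}&&(B_\ell,2\La_1),\text{ or }(A_1,4\La_1)\text{ if }\ell=1&\ell
\end{array}
$$
In the first three rows, the nonzero weights of $\overline V$ are the short roots and the conjugates of the highest weight. In the last row they are the roots and the doubles of the short roots. Whenever we use Theorem \ref{pres} in this subsection, its hypothesis is read off from these descriptions.

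\begin{prop}\label{untwisted}
Let $I$ be untwisted. Then $R^{\La_a}(\delta)$ has finite type for $D^{(1)}_\ell$ and $E^{(1)}_\ell$, and is tame for $B^{(1)}_\ell$. Every other $R^{m\La_a}(\delta)$ is wild.
\end{prop}

\begin{proof}
We may take $a=0$.

\emph{Types $D$ and $E$.} For $m=1$, use \eqref{shadow} and Proposition \ref{zigzag}. For $m\ge2$, apply Theorem \ref{pres} at $\La-\al_0$. Here $B=\bR[y]/(y^m)$, $\chi_j=t-y$ for the neighbour $j$ of $0$, and all other $\chi_j$ are $1$. Adding $y$ to all dots is an automorphism of $B\otimes R(\theta)$, so the algebra is $B\otimes R^\theta(\theta)$. The second factor has a corner $\Nak_3$, and (W3) applies.

\emph{Type $B$.} By Proposition \ref{sigma}, the word $(0,2,3,\dots,\ell)$ has corner $\bR[y]/(y^{2m})$ and dots $y^2,\dots,y^2,y$. Add $1,2,\dots,\ell-1$ in turn; each time \eqref{chi} gives $t-y^2$. Then $\chi_\ell=(t^2-y^2)^2/(t-y)^2$, and adding $\ell$ gives the corner
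\begin{equation}\label{Bcorner}
\bR[x,y]/\bigl(y^{2m},(x+y)^2\bigr).
\end{equation}
It has infinite type, and it is wild for $m\ge2$. For $m=1$, use \eqref{shadow} and Proposition \ref{sporadic}(1).

In the remaining types it suffices to show that $R^\theta(\theta)$ is wild, since $R^{\La_0}(\delta)$ is a quotient of $R^{m\La_0}(\delta)$.

\emph{Type $G_2$.} Let $l$ and $s$ be the long and the short node. Add $l$, whose dot is $0$. Then $\chi_s=t^3$, and adding $s$ twice gives $\bR[y]/(y^3)$, where $\mathsf b_s(t)(t-y)=t^3$. The two new dots have cube zero, so $\chi_l=t$. After adding $l$ we have $\chi_s=t^6/\mathsf b_s^2=(t-y)^2$. Adding $s$ gives $\bR[x,y]/(y^3,(x-y)^2)$, which is wild.

\emph{Types $C_\ell$ $(\ell\ge3)$ and $F_4$.} The highest root of the subdiagram $C_3$ is long. So Corollary \ref{corner}(1) reduces us to $C_3$, where the defect is $2$. Let $P_i=F_iM_i$, where $M_i$ is the indecomposable projective module of weight $\al_i$. The class of the indecomposable projective module of a long root has norm $1$, and that of a short root has norm $[2]$. Hence \eqref{dim} gives
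$$\bigl(\dim_q\Hom(P_i,P_j)\bigr)=\begin{pmatrix}1+2q^2+q^4&q+q^3&0\\q+q^3&1+2q^2+q^4&q+q^3\\0&q+q^3&1+q^4\end{pmatrix}.$$
There are arrows $1\rightleftarrows2\rightleftarrows3$ of degree $\frac12$. Only one path of length two returns to $1$, so there is a loop at $1$. The paths $3\to2\to3$ and $3\to2\to1$ vanish. Therefore the term $q^3$ between $3$ and $2$ requires a loop at $2$ or a second arrow $3\to2$. In both cases (W1) applies.
\end{proof}

\begin{prop}\label{twisted}
Let $I$ be of twisted type $X^{(p)}$, and put $N=md_a$. If $N=1$, then $R^{m\La_a}(\delta)$ has finite type. If $N\ge2$, it is tame when $\ch\bR\ne p$, or when $N=2$ and $I$ is $D^{(2)}_{\ell+1}$ or $D^{(3)}_4$. Otherwise it is wild.
\end{prop}

\begin{proof}
The case $N=1$ follows from \eqref{shadow} and Proposition \ref{zigzag}. Let $N\ge2$. A corner with $\dim\overline V_0$ simple modules is Morita equivalent to $R_\mu$, so it suffices to find one.

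\emph{Type $D^{(2)}_{\ell+1}$.} Here $\delta=\sigma$ and there is one orientation. Lemma \ref{orient} gives $Z_1(N)$, and we apply Lemma \ref{Z}.

\emph{Type $D^{(3)}_4$.} Read the path $0,1,2$ starting from $a$. The corner is $\bR[y]/(y^N)$, and the dots of colours $0,1,2$ are $y,y,y^3$. So $\chi_1=(t-y)(t^3-y^3)/(t-y)^2$, and adding $1$ gives $\bR[x,y]/(y^N,x^2+xy+y^2)$. If $\ch\bR\ne3$, the quadric is a product of two independent linear forms, and we have a line algebra with two loops. If $\ch\bR=3$, the quadric is $(x-y)^2$, and the algebra is tame for $N=2$ and wild for $N\ge3$.

\emph{Type $A^{(2)}_{2\ell-1}$.} We may take $a\in\{0,\ell\}$. Read the path $0,2,3,\dots,\ell$ starting from $a$. The corner is $\bR[y]/(y^N)$, the dot of colour $\ell$ is $y^2$, and the other dots are $y$. Then $\chi_1=t-y$, $\chi_{\ell-1}=t+y$, and $\chi_j=1$ for $1<j<\ell-1$. Theorem \ref{pres} with $\xi=\al_1+\dots+\al_{\ell-1}$ gives $Z_{\ell-1}(N)$, and we apply Lemma \ref{Z}.

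\emph{Type $E^{(2)}_6$.} Read the path $0,\dots,4$ starting from $a$. The corner is $\bR[y]/(y^N)$, and the dots of colours $0,\dots,4$ are $y,y,y,y^2,y^2$. Add $2$, for which $\chi_2=t+y$, and then $3$, for which $\chi_3=t-y^2$. Now
$$\chi_1=\frac{(t-y)(t^2-y^2)}{(t-y)^2}=t+y,\qquad\chi_2=\frac{(t-y)(t^2-y^2)^2}{(t^2-y^2)^2}=t-y.$$
Theorem \ref{pres} with $\xi=\al_1+\al_2$ gives $Z_2(N)$, and we apply Lemma \ref{Z}.

\emph{Type $A^{(2)}_{2\ell}$.} Here $a=\ell$. Start from $R^\La(\al_\ell)=\bR[z]/(z^m)$, and add each of $\ell-1,\dots,1$ twice. Each time the polynomial is $t^2-z$, so the corner does not change. Then $\chi_0=t^4-z$, and we add $0$ twice. Division by $t^2-c_1t+c_2$ gives the relations $c_1(2c_2-c_1^2)=0$ and $z=c_2(c_2-c_1^2)$. We obtain an indecomposable projective module $P_0$ with
$$\End P_0=\bR[c_1,c_2]\big/\bigl(c_1(2c_2-c_1^2),\ c_2^m(c_2-c_1^2)^m\bigr).$$
If $\ch\bR=2$, this is wild by (W2). Let $\ch\bR\ne2$, and put $g=c_1$ and $\eta=2c_2-c_1^2$, of degrees $1$ and $2$. Then
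$$\End P_0=\bR[g,\eta]/\bigl(g\eta,(\eta^2-g^4)^m\bigr),$$
which is tame. This finishes the case $\ell=1$, and gives infinite type for all $\ell$.

Let $\ell\ge2$. The word $(\ell,\dots,1)$ has corner $\bR[y]/(y^{2m})$ and dots $y^2,y,\dots,y$. Add $0$ twice. As $\chi_0=t^2-y$, the corner is unchanged and both new dots have square $y$. Now $\chi_1=t-y$, $\chi_{\ell-1}=t+y$ and $\chi_j=1$ in between; for $\ell=2$ we get $\chi_1=t^2-y^2$. So $Z_{\ell-1}(2m)$ is a corner of $R_\mu$. Let $P_1,\dots,P_{\ell-1}$ be the corresponding projective modules. Their endomorphism algebras lie in even degrees, so none of them is $P_0$. Thus we have all $\ell$ indecomposable projective modules.

It remains to attach $P_0$ to $Z_{\ell-1}(2m)$. Write $P_0=F_0^{(2)}M$ and $P_s=F_sM_s$, where $M$ and $M_s$ are the indecomposable projective modules of weights $\mu+2\al_0$ and $\mu+\al_s$. Up to a shift, $\Hom(P_s,P_0)\cong\Hom(M_s,F_0^{(2)}E_sM)$. For $s\ge2$ this is zero, since $2\al_0+\al_s$ is not a weight of $\overline V$. For $s=1$, the class of $F_0^{(2)}E_1M$ has norm $2m$ at $q=1$, so this module is $M_1$. Thus each of the two spaces of maps between $P_0$ and $P_1$ has dimension $2m$, and its degrees form a progression with step $2$. Let $u\in e_0R_\mu e_1$ and $v\in e_1R_\mu e_0$ be nonzero of lowest degree, where $P_s=R_\mu e_s$. By Theorem \ref{sym},
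$$\deg u+\deg v=\df\mu-2(2m-1)=4m-(4m-2)=2.$$
By parity of degrees, $gu=vg=0$.

After exchanges of non-adjacent colours, the word of $P_1$ ends in $0,0,1$. Crossing its last two strands twice gives $\pm(X_1-y)$. So $(X_1-y)e_1$ factors through a projective module in the image of $F_0$. Since $\mu+\al_0$ has multiplicity one, such a module is a sum of copies of $P_0$. By degree, we may normalize so that $vu=(X_1-y)e_1$.

In $\End P_1=\bR[X_1,y]/(y^{2m},X_1^2-y^2)$ we have $(vu)^{2m}\ne0$. Hence the $u(vu)^k$ and the $(vu)^kv$, $0\le k<2m$, are bases of the two spaces, and $uv\ne0$. As $guv=0$ and $g^3\ne0$, the element $uv$ is a nonzero multiple of $\eta$. Finally, $u(X_1+y)$ is a multiple of $uvu$ killed by $v$, so it is zero, and likewise $(X_1+y)v=0$. With Lemma \ref{Z}, this shows that the basic algebra of $R_\mu$ is a line algebra on $e_0,\dots,e_{\ell-1}$. So it is tame.
\end{proof}

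\begin{rem}\label{C4}
By \eqref{shadow}, the algebra for $(C_4,\La_4)$ is Morita equivalent to $Z_2(2)$. The decisive sign can be checked directly in the numbering of $C^{(1)}_\ell$, with $\La=\La_0$. The algebra $R^{\La_0}(2\al_0+3\al_1+2\al_2)$ is a matrix algebra over $\bR[y]/(y^2)$, and $y=x_2=x_3$ on $\nu=(0,1,2,1,0,1,2)$. The sum of the dots of colour $2$ is central. It vanishes on $e(0,1,1,2,2,0,1)\ne0$, because $R^{\La_0}(\al_0+2\al_1+2\al_2)$ is simple. So it is zero, and $x_7=-y$ on $\nu$. The corner at $(\nu,3)$ is therefore $\bR[y,x_8]/(y^2,x_8^2)$, and in it $\psi_7^4=(x_8+y)^2=2yx_8$. Thus the cycle through the second vertex has nonzero square precisely when $\ch\bR\ne2$.
\end{rem}

\subsection{Reduction along root strings}

We say that $(\La,\beta)$ is \emph{listed} if $\beta=0$ or if it occurs in Theorem \ref{A}. In (T9), crossings between the two components are invertible, so the algebra is Morita equivalent to $\bR[x]/(x^2)\otimes\bR[y]/(y^2)$, which is tame. The next lemma summarizes the computations so far.

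\begin{lemma}\label{summary}
Every listed algebra is indecomposable and has the representation type stated in Theorem \ref{A}. Every standard pair is listed or wild. Let $(\La,\beta)$ be listed of finite type, with support $J\ne\emptyset$.
\begin{itemize}
\item[(1)] If there is one simple module, the basic algebra is $\bR[y]/(y^N)$ with $N\ge2$ and $\deg y=d_J$. The cases are:
\begin{itemize}
\item[(U1)] {\rm(F1)}, where $N=md_1/d_r$, and $r=1$ or $d_{r-1}>d_r$ by dominance;
\item[(U2)] {\rm(F3)} for $G_2$;
\item[(U3)] {\rm(F4)} for $A^{(2)}_2$, $D^{(2)}_{\ell+1}$ or $D^{(3)}_4$.
\end{itemize}
\item[(2)] If there are two simple modules, the algebra is a Brauer tree algebra whose exceptional multiplicity $c$ satisfies $\df(\La-\beta)=cd_J$. Either $\beta=\sigma_J$, or $J$ is $C_3$, $F_4$ or affine.
\end{itemize}
\end{lemma}

\begin{proof}
The first two sentences follow from Propositions \ref{sigma}--\ref{twisted} and \eqref{shadow}; each basic algebra found there has a connected quiver. For (1) and (2), count simple modules in Propositions \ref{sigma} and \ref{zigzag}. Two simple modules occur in (F2) with $r=2$, where $c=d_1/d_2$ and the defect is $d_1$. They occur for $C_3$, $F_4$, $A^{(2)}_5$ and $E^{(2)}_6$, where $c=1$ and the defect is $d_J$. The last case is $A^{(2)}_4$, where $c$ and the defect are both $2$.
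\end{proof}

\begin{prop}\label{test}
Let $\mu=\La-\beta$ be dominant with $R_\mu$ not wild. Assume Theorem \ref{A} for all heights less than $|\beta|$. Let $\al$ be a positive real root with $\mu+\al\in P(\La)$, and put $n=\langle\al^\vee,\mu\rangle+2$.
\begin{itemize}
\item[(1)] Suppose that $\mu+2\al\in P(\La)$. Then $n=2$. Moreover, either $\mu+2\al\in\weyl\La$, or $I=A^{(2)}_{2\ell}$, $d_\al=1$, $m_\ell\ge2$ and $\mu+2\al\in\weyl(\La-\al_\ell)$.
\item[(2)] Suppose that $\mu+2\al\notin P(\La)$ and $\mu+\al\notin\weyl\La$. Let $\La-\beta'$ be the dominant weight conjugate to $\mu+\al$, and $J=\supp\beta'$. Then one of the following holds.
\begin{itemize}
\item[(a)] $(\La,\beta')$ is as in Lemma \ref{summary}(1), and $N=n=2$ or $d_J\in\{(n-1)d_\al,nd_\al\}$.
\item[(b)] $(\La,\beta')$ is as in Lemma \ref{summary}(2), $n=2$ and $d_J=2d_\al$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
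Let $k\ge1$ be maximal with $\mu+k\al\in P(\La)$. Choose $w\in\weyl$ such that $w\al=\al_i$ is simple, and let $B$ be the basic algebra of $R_{w(\mu+k\al)}$. It is not wild, by Proposition \ref{weyl} and Lemma \ref{mono}(1). The dominant conjugate $\La-\beta'$ of $\mu+k\al$ is greater than $\mu$, so $(\La,\beta')$ is listed. Hence $B$ is indecomposable.

By Corollary \ref{corner}(2), $B\langle\chi_i,k\rangle$ is a corner of $R_{w\mu}$, and $\chi_i$ has degree $n-2+2k$. Apply Lemma \ref{one} if $k=1$ and Lemma \ref{two} if $k\ge2$, with $d=d_\al$. Then $B$, and therefore $R^\La(\beta')$, has finite type and at most two simple modules.

The two algebras have the same defect and isomorphic centres. The centre has dimension $N$ for $\bR[y]/(y^N)$, and $c+2$ for a Brauer tree algebra with two edges. So they share $N$, respectively $c$. Let $J=\supp\beta'$ be nonempty. Comparing defects with Lemma \ref{summary} gives $\deg y=d_J$, respectively $2d_\al=d_J$. This proves (2). In (1) we get $d_J=4d_\al$, which forces $I=A^{(2)}_{2\ell}$ and $\beta'=\al_\ell$.
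\end{proof}

\subsection{Representation type of $R^\La(\beta)$}

\begin{thm}\label{main}
Let $\mu=\La-\beta\ne\La$ be a dominant weight of $V(\La)$. Then $R^\La(\beta)$ has finite representation type in the cases {\rm(F1)--(F4)}, is tame in the cases {\rm(T1)--(T9)}, and is wild otherwise.
\end{thm}

\begin{proof}
Suppose that $R_\mu$ is not wild. By Lemma \ref{summary}, it suffices to show that $(\La,\beta)$ is listed or standard. We use induction on $|\beta|$, for all types at once.

\medskip\noindent
\emph{Step 1. Disconnected support.} In this case $R_\mu$ is Morita equivalent to the tensor product of the algebras of the components. Each factor is listed and has positive defect. So it has a local corner which maps onto $\bR[x]/(x^2)$. If $B$ is the basic algebra of any factor, it follows that $B[x]/(x^2)$ is not wild. Lemma \ref{one}, in which $d$ may now be chosen freely, gives $B=\bR[y]/(y^2)$. By (W1) there are only two factors. As $G_2$ is never a component of a disconnected subdiagram, Lemma \ref{summary}(1) gives (T9).

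From now on we may assume that $\supp\beta=I$.

\medskip\noindent
\emph{Step 2. The case $\beta=\sigma$.} Put $T=\{i\mid m_i>0\}$. Call a leaf \emph{pointed} if it is shorter than its neighbour. By dominance, every other leaf lies in $T$.

For a leaf $i$, let $B_i$ be the basic algebra of $R^\La(\sigma-\al_i)$. If $B_i\ne0$, Lemma \ref{one} applies to it with $n=\mu_i+2$ and $d=d_i$, as in the proof of Proposition \ref{test}. If $T\setminus\{i\}$ contains two nodes at distance $k$, then $B_i$ has at least $k+1$ simple modules by Lemma \ref{orient}. Hence
\begin{equation}\label{adj}
\text{any two nodes of $T\setminus\{i\}$ are adjacent, for each leaf $i$.}
\end{equation}
A diagram with a branch node has at least three leaves, of which at most one is pointed. This contradicts \eqref{adj}. So $I$ is a path, which we number $1,\dots,r$. It is a slope in one of its two directions, or $C^{(1)}_{r-1}$, or $D^{(2)}_r$.

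(i) Let $|T|=1$. Then we have (F1), or a standard pair of type $D^{(2)}_r$.

(ii) Let $|T|\ge2$ and $T\ne\{1,r\}$. Reversing the path if necessary, $T\setminus\{r\}=\{s,s+1\}$. By Lemma \ref{one}(b), $\mu_r=0$, $B_r$ has finite type, and its local corners lie in degrees divisible by $2d_r$.

If $r\in T$, then $\mu_r=0$ shows that $r$ is not pointed, and \eqref{adj} for the leaf $1$ gives $r=3$ and $T=I$. Then $X_2$ is nonzero in the corner of $B_3$ for $1\to2$, and has degree $d_2\le d_3$. This is a contradiction. So $r\notin T$, and $\mu_r=0$ gives $d_{r-1}=2d_r$.

If $I=D^{(2)}_r$, then $X_1$ is nonzero in the corner of $B_r$ with source $s+1$, and has degree $d_r$. This is again a contradiction. So $I$ is a slope and $s=1$. Eliminating $X_3,\dots,X_{r-1}$ identifies $B_r$ with $R^\La(\al_1+\al_2)$. By induction $m_1=m_2=1$, and we have (T2).

(iii) Let $T=\{1,r\}$ with $r\ge2$. We use the notation of \eqref{path} and the following observation. Suppose that all $Q_{s,s+1}$, $X_1^{m_1}$ and $X_r^{m_r}$ lie in the ideal generated by $X_j^2$ and the $X_i$ with $i\ne j$. Then $X_j$ is a loop at every vertex by Lemma \ref{orient}, and the $u_s,v_s$ are arrows. If $r\ge3$, the algebra is then wild by (W1).

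For $C^{(1)}_2$ the observation applies with $j=2$. For $C^{(1)}_{r-1}$ with $r\ge4$, the corner at $e_2$ has the wild quotient $\bR[X_2,X_3]/(X_3^2,X_2^2(X_2-X_3))$.

For $D^{(2)}_r$ the corner at $e_r$ is $\bR[X_1,X_r]/(X_1^{m_1},X_r^{m_r}(X_r^2-X_1^2))$. So $m_1=1$ by (W2), and $m_r=1$ by symmetry. This is (T5).

Let $I$ be a slope, numbered so that $m_1\ge m_r$ if it is simply-laced. If $m_r=1$ we have (F2) or (T1). Let $m_r\ge2$. The corner at $e_r$ is
$$\bR[X_{r-1},X_r]/(X_{r-1}^N,\ X_r^{m_r}Q_{r-1,r}),\qquad N=m_1d_1/d_{r-1}.$$
So $N=1$ by (W2), whence $m_1=1$ and $d_1=d_{r-1}>d_r$. The observation with $j=r$ gives $r=2$. The corner at $e_1$ is $\bR[X_1,X_2]/(X_2^{m_2},X_1Q_{12})$, so $m_2=2$ by (W2). This is (T2).

\medskip
From now on $\beta\ne\sigma$. Choose a dominant weight $\mu'=\La-\beta'\le\La$ which covers $\mu$. Put $\gamma=\mu'-\mu$, $K=\supp\gamma$ and $J=\supp\beta'$, so that $I=J\cup K$.

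\medskip\noindent
\emph{Step 3. The case $\gamma=\delta$.} By Lemma \ref{covers}, $\mu'-\delta$ is the only weight covered by $\mu'$. So all dominant weights below $\mu'$ lie in $\mu'-\Z\delta$. Since $\La-k\delta<\mu'$ for large $k$, it follows that $\beta=k\delta$ for some $k$, with $\La$ as in (C3). The case $k=1$ is listed, so let $k\ge2$. By Lemma \ref{mono}, $R^\La(k'\delta)$ is not wild for $k'\le k$.

For the pairs in \eqref{three}, take $i$ with $m_i=1$. Then $\La-\delta+\al_i\in\weyl\La$ by the proof of Proposition \ref{zigzag}, so $\La-2\delta+\al_i\in\weyl(\La-\delta)$. Proposition \ref{test} for $\La-2\delta$ and $\al_i$, where $n=3$, gives $d_I\ge2$. This is false.

So $\La=\La_a$ with $a$ short. The real root $\al=\delta-\al_a$ has $d_\al=1$, and $\La-k'\delta+\al=r_a(\La-(k'-1)\delta)$. For $k'=2,3$, the weight $\La-k'\delta+2\al$ has defect $k'-4<0$. If moreover $k'\le k$, Proposition \ref{test}(2) shows that $(\La,(k'-1)\delta)$ is as in (U3). Hence $k=2$, and we have (T5).

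\medskip\noindent
\emph{Step 4. The case where $\gamma$ is real and $\lambda=\mu+2\gamma\in P(\La)$.} By Proposition \ref{test}(1) we are in case (C1), and $\df\mu=4md_\gamma$. Here $m=1$ if $\lambda\in\weyl\La$, and $m=m_\ell\ge2$ in the other case of that proposition.

We claim that $K$ is $A_1$ or $B_n$. If $m\ge2$, this is clear, as $K$ contains the node $0$ of $A^{(2)}_{2\ell}$. If $m=1$, then $R_K^{2\ts}(2\ts)$ is a corner of $R_\mu$. So $R_K^{2\ts}(\ts)$ is not wild by Lemma \ref{mono}, and it is listed by induction. This happens only for $A_1$ and $B_n$. Let $s$ be the short node of $K$.

Suppose that $\lambda$ is dominant. If $m=1$, then $I=K$ and $\La=\beta=2\ts$. If $m\ge2$, then $\beta=2\gamma+\al_\ell=\delta$ and $\La=m\La_\ell$. Both pairs are standard.

Otherwise $\lambda_j<0$ for some $j\notin K$. Put $b=-\langle\gamma^\vee,\al_j\rangle$ and $c=-\langle h_j,\gamma\rangle$. Then
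$$c\le\mu_j<2c,\qquad bc\le4,\qquad cd_j=bd_\gamma.$$
We have $\lambda+\al_j\in P(\La)$. Its $\gamma$-string shows that $\mu+\al_j+k\gamma\in P(\La)$ for $b-2\le k\le2$. There are five cases.

\begin{itemize}
\item $b=1$. Then $j$ is adjacent to $s$ and $d_s=cd_j$, so $m=1$. The weight $\mu+2\al_s$ is conjugate to $\lambda$. Apply Corollary \ref{corner}(1) to its conjugate under $\langle r_s,r_j\rangle$ which is dominant for $\{s,j\}$. To reach a contradiction, we may thus assume that $I=\{s,j\}$ and $\gamma=\al_s$. The weight $\mu+\al_j$ has defect $4d_s-(\mu_j+1)d_j>0$. Proposition \ref{test} for $\al_j$ requires a node $i$ with $d_i\ge(\mu_j+1)d_j>d_s$. There is none.

\item $b=2$, $c=1$. The root $\al=\gamma+\al_j$ has $d_\al=d_\gamma$ and $n=4$, and $\df(\mu+\al)=(4m-3)d_\gamma$. By Proposition \ref{test}, this defect is a multiple of some $d_i\in\{3d_\gamma,4d_\gamma\}$. The first value does not occur, because $d_j=2d_\gamma$, and the second does not divide the defect.

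\item $b=c=2$. Then $\gamma+\al_j=\delta$, so $I=D^{(2)}_{\ell+1}$, $m=1$, and we may take $j=0$. If $\mu_0=2$, then $\df(\mu+\al_0)=1$ and $n=4$, contrary to Proposition \ref{test}. If $\mu_0=3$, then $\La=r_0\lambda$ restricts to $\La_0+\La_1$, and $\beta>\delta$. The pair $(\La,\delta)$ is not listed, so it is wild by induction. This contradicts Lemma \ref{mono}.

\item $b=3$. Then $K=\{s\}$, $\{s,j\}=G_2$, and $r_j\lambda\in\weyl\La$ restricts to $\La_s+\La_j$. By Corollary \ref{corner}(1) and Lemma \ref{G2}, $R_\mu$ is wild.

\item $b=4$. Then $2\gamma+\al_j=\delta$, so $I=A^{(2)}_{2\ell}$, $j=\ell$ and $\mu|_I=\La_\ell$. The level forces $m=1$. So $\La=r_j\lambda=\mu+\delta$, and the pair is standard.
\end{itemize}

\medskip\noindent
\emph{Step 5. The case where $\gamma$ is real and $\mu+2\gamma\notin P(\La)$.} If $\beta'=0$, we have (F3). Otherwise Proposition \ref{test}(2) applies to $\al=\gamma$. In particular $J$ is connected. Since $\mu'=\La-\beta'$, we have
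\begin{equation}\label{edge}
\mu'_k\ge-a_{kj}\ge1\quad\text{whenever $k\notin J$ is adjacent to $j\in J$.}
\end{equation}

Suppose that (C2) holds. Then $n\ge3$, so we are in case (a) with $d_J\ge2d_K$. This excludes (U2) and (U3), so $\beta'=\sigma_J$. It also shows that the last node of $K$ is not in $J$. As $\beta\ne\sigma$, some node of $K$ lies in $J$; let $s$ be the last one. Then \eqref{edge} at $s+1$ contradicts the form of $\mu'|_K$ in (C2). Hence (C1) holds, that is,
$$\gamma=\ts(K),\qquad\mu|_K=0,\qquad\mu'|_K=\ts(K).$$

Suppose that $J\cap K=\emptyset$ and $\gamma\ne\sigma_K$. By \eqref{edge}, the edge between $J$ and $K$ joins some $j\in J$ to the marked node $k$, and $a_{kj}=-1$. Then $\gamma+\al_j$ has norm $2d_j-2d_k\le0$, so it equals $\delta$. Thus $J=\{j\}$, $\beta=\delta$, and the pair is standard. We may therefore assume that
\begin{equation}\label{meet}
J\cap K\ne\emptyset,\qquad\text{or}\qquad\gamma=\sigma_K\text{ and }\beta'\ne\sigma_J.
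\end{equation}

\emph{Case {\rm(b)}}, where $d_J=2d_K$. Suppose that $J$ meets $K$. A path in $K$ from $J$ to a short node of $K$ leaves $J$ along an edge from $j$ to $k$. By \eqref{edge}, $k$ is marked and $d_k\ge d_j>d_K$. A long marked node is a leaf of $K$, but $k$ lies in the interior of the path. So $J\cap K=\emptyset$. By \eqref{meet} and Lemma \ref{summary}(2), $J=C_3$, since $J$ contains no short node of $I$. Then $I=A^{(2)}_{2\ell}$ and $K=\{0,\dots,\ell-3\}$, which gives (T6).

\emph{Case {\rm(U3)}.} All dominant weights of $V(\La)$ lie in $\La-\Z\delta$ \cite[Lem.~12.6]{Kac90}, so $\gamma$ cannot be real.

\emph{Case {\rm(U2)}.} Here $\mu'|_J=0$. So $I$ is $D^{(3)}_4$ or $G^{(1)}_2$, $K=\{0\}$ and $\mu'_0=2$. In $D^{(3)}_4$ we get $(\La_1,\delta)$, which is (T5). In $G^{(1)}_2$ we get $\La=\La_0+\La_2$ and $\beta=\al_0+\al_1+2\al_2$. This is wild by Corollary \ref{corner}(1) at $r_0\La$ and Lemma \ref{G2}.

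\emph{Case {\rm(U1)} with $J=\{j\}$.} By \eqref{meet}, $I=K$, so $\La=\beta=\ts+\al_j$. By \eqref{edge}, if $K$ has type $A$, every neighbour of $j$ is an end of $K$. In the other types, $j$ is a leaf whose neighbour $k$ is marked, and $a_{kj}=-1$. This leaves $(A_1,4\La_1)$, $(A_2,3\La_1)$, $(D_n,2\La_1)$ with $n\ge3$, and $(C_n,\theta)$ with $n\ge2$. All are standard.

\medskip\noindent
\emph{Step 6. The remaining case.} We are left with (U1) for a slope $J=\{1,\dots,r\}$ with $r\ge2$ and $d_{r-1}>d_r$. So $J$ is $B_r$, $G_2$, $G^{(1)}_2$ or $A^{(2)}_{2r-2}$. It meets $K$ by \eqref{meet}, and
\begin{equation}\label{muJ}
\mu'|_J=(m-1)\La_1-\La_r+\sum_{s=2}^r\Bigl(\frac{d_{s-1}}{d_s}-1\Bigr)\La_s.
\end{equation}

(i) Let $d_K>d_r$. Proposition \ref{test}(2a) gives $N=2$. So $J=B_r$, $m=1$, $\mu'|_J=0$ and $\df\mu'=d_r$.

Suppose that $K$ has two adjacent short nodes $i,j$. The weight $\lambda=\mu+\al_i+\al_j$ is conjugate to $\mu'$, so the basic algebra of $R_\lambda$ is local of finite type with a two-dimensional centre. Thus it is $\bR[y]/(y^2)$ with $\deg y=d_r$. By \eqref{defect}, $\lambda+\al_i$ and $\lambda+\al_j$ are not weights. By degree, $\chi_i=\chi_j=t$. Theorem \ref{pres} gives the corner $\Nak_3\otimes\bR[y]/(y^2)$, which is wild.

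So $K$ is $A_1$ or $B_n$. It is not $A_1$, since it meets $J$ and $\mu'|_J=0$. Hence there are three root lengths, and $I=A^{(2)}_{2\ell}$. In the affine numbering $K=\{\ell-1,\ell\}$ and $J=I\setminus\{\ell\}$. This is (T6).

(ii) Let $d_K\le d_r$ and $K\subseteq J$. Then $K=\{s,\dots,r\}$ for some $s$. Comparing \eqref{muJ} with $\mu'|_K=\ts(K)$ leaves the following possibilities. If $J=B_r$, then $s=1$ and $\La=\beta=2\La_1$. If $J=G_2$, then $s=1$ and $\La=\beta=\theta$. If $J$ is affine, then $s=2$ and $\beta=\delta$. All these pairs are standard.

(iii) Let $d_K\le d_r$ and $K\not\subseteq J$. Then $J$ is $G_2$ or $B_r$. Since $\mu|_K=0$, the pair is standard whenever $\beta=\delta$ and $I\setminus K$ is the single node $1$ of $J$.

If $J=G_2$, then $I=D^{(3)}_4$, $K$ consists of its two short nodes, and $\beta=\delta$.

Let $J=B_r$, and suppose that $K$ is simply-laced. Then $J\cap K=\{r\}$. As $\mu'_r=0$, the node $r$ is not an end of a diagram $K$ of type $A$. So $I$ has a branch node in $K$. This forces $I=A^{(2)}_{2\ell-1}$, $r=2$, $K=D_\ell$ and $\beta=\delta$.

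Finally let $J=B_r$, with $K$ not simply-laced. By \eqref{edge}, the marked node $k$ is the only node of $K\setminus J$ adjacent to $J$. So $J\cap K$ is a component of $K\setminus\{k\}$, as well as a subpath of $B_r$. For $K=C_3$ it is not the long node, since $I$ would then have two multiple edges, one of them not at an end. The remaining possibilities are as follows.
$$
\begin{array}{l|l|l|l}
K&J\cap K&\text{if }J\subseteq K&\text{if }J\not\subseteq K\\ \hline
B_n\ (n\ge2)&K\setminus\{k\}&\La=\beta=\theta&I=B^{(1)}_n,\ \beta=\delta\\
C_n\ (n\ge3)&\text{the short leaf}&\text{does not occur}&I=C^{(1)}_n,\ \beta=\delta\\
C_4&B_2&\La=\beta=\La_4&I=E^{(2)}_6,\ \beta=\delta\\
F_4&B_3&\La=\beta=\theta&I=F^{(1)}_4,\ \beta=\delta
\end{array}
$$
All these pairs are standard, and the induction is complete.
\end{proof}

Every weight of $V(\La)$ is conjugate to a dominant one. So Theorem \ref{main} and Proposition \ref{weyl} give the representation type of every nonzero $R^\La(\beta)$.

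\begin{thebibliography}{99}

\bibitem{Ar17} S.~Ariki, \emph{Representation type for block algebras of Hecke algebras of classical type}, Adv. Math. \textbf{317} (2017).

\bibitem{AHSW26} S.~Ariki, B.~Hudak, L.~Song and Q.~Wang, \emph{Representation type of higher level cyclotomic quiver Hecke algebras in affine type C}, Ann. Represent. Theory \textbf{3} (2026), 27--97. We refer to the version arXiv:2402.09940.

\bibitem{AIP15} S.~Ariki, K.~Iijima and E.~Park, \emph{Representation type of finite quiver Hecke algebras of type $A^{(1)}_\ell$ for arbitrary parameters}, Int. Math. Res. Not. (2015).

\bibitem{AP14} S.~Ariki and E.~Park, \emph{Representation type of finite quiver Hecke algebras of type $A^{(2)}_{2\ell}$}, J. Algebra \textbf{397} (2014), 457--488.

\bibitem{AP16a} S.~Ariki and E.~Park, \emph{Representation type of finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3211--3242.

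\bibitem{AP16b} S.~Ariki and E.~Park, \emph{Representation type of finite quiver Hecke algebras of type $C^{(1)}_\ell$}, Osaka J. Math. \textbf{53} (2016), 463--488.

\bibitem{ASW23} S.~Ariki, L.~Song and Q.~Wang, \emph{Representation type of cyclotomic quiver Hecke algebras of type $A^{(1)}_\ell$}, Adv. Math. \textbf{434} (2023); arXiv:2302.14477.

\bibitem{BK09} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem{CR08} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem{CH24} C.~Chung and B.~Hudak, \emph{Representation type of level $1$ KLR algebras $R^{\La_k}(\beta)$ in type $C$}, Osaka J. Math. \textbf{61} (2024), 509--528.

\bibitem{DS85} P.~Dowbor and A.~Skowro\'nski, \emph{On Galois coverings of tame algebras}, Arch. Math. \textbf{44} (1985).

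\bibitem{Er90} K.~Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{EN02} K.~Erdmann and D.~K.~Nakano, \emph{Representation type of Hecke algebras of type $A$}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{Ge95} C.~Geiss, \emph{On degenerations of tame and wild algebras}, Arch. Math. \textbf{64} (1995).

\bibitem{HS24} J.~Hu and L.~Shi, \emph{Graded dimensions and monomial bases for the cyclotomic quiver Hecke algebras}, Commun. Contemp. Math. (2024).

\bibitem{HK01} R.~S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation}, J. Algebra \textbf{246} (2001).

\bibitem{Kac90} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KK12} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012).

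\bibitem{KL09} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem{KL11} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{dlP91} J.~A.~de la Pe\~na, \emph{On the dimension of the module-varieties of tame and wild algebras}, Comm. Algebra \textbf{19} (1991).

\bibitem{Ri75} C.~M.~Ringel, \emph{The representation type of local algebras}, in: Lecture Notes in Math. 488, Springer, 1975.

\bibitem{R08} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{Roy20} K.~Roy, \emph{Lattice of dominant weights of affine Kac--Moody algebras}, arXiv:2008.04173.

\bibitem{SVV17} P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{On the center of quiver Hecke algebras}, Duke Math. J. \textbf{166} (2017).

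\bibitem{St98} J.~R.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math. \textbf{136} (1998).

\bibitem{WW85} B.~Wald and J.~Waschb\"usch, \emph{Tame biserial algebras}, J. Algebra \textbf{95} (1985).

\end{thebibliography}

\end{document}
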